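\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Kt}{K^{\rm top}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}
\title[Nonsingular forms over fields of dimension one]{Fields of dimension one over which nonsingular forms need twice the $C_1$ bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Field of dimension $\le 1$, field of type $C_1$, nonsingular form, zero-cycle, Severi--Brauer variety\\
2020 MSC Classification: 11E76, 12G10 (primary), 14C35, 14G05, 14M10 (secondary).}

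\begin{abstract}
For an integer $d\ge 2$, let $q$ be the largest prime power dividing $d$. We construct a field $E$ of characteristic zero and dimension $\dim(E)\le 1$ with the following properties, for all $d$ at once: (i) over each algebraic extension of $E$, every nonsingular form of degree $d$ in more than $2q$ variables has a nontrivial zero; (ii) if $q\ge 4$, then some nonsingular $E$-form of degree $d$ in $2q-2$ variables has no nontrivial zero over any extension of degree prime to $q$. In particular, the Kato--Kuzumaki property $C_1^0$ can fail in prime degree $p\ge 5$ with $2p-2$ variables; the earlier examples had $p+1$. The result extends to complete intersections, and has a version for fields with a free pro-$p$ absolute Galois group.
\end{abstract}

\maketitle

\section{\bf Introduction}

Following Serre, one writes $\dim(F)\le 1$ if no algebraic extension of the field $F$ carries a nonzero Brauer class. In characteristic zero, this means that the absolute Galois group $\mathcal G_F$ has cohomological dimension at most $1$. The field $F$ is of type $C_1$ if each $F$-form of degree $d$ in $n>d$ variables has a nontrivial zero over $F$. Such fields have dimension $\le 1$ (see \cite{Se}, Ch.~II, \S 3). The converse was disproved by Ax \cite{Ax}, and Chipchakov \cite{Ch1} showed that it already fails for algebraic extensions of $\Q$.

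The forms of Ax and Chipchakov acquire zeros over extensions of coprime degrees, so their hypersurfaces have zero-cycles of degree $1$. Kato and Kuzumaki \cite{KK} asked whether this weaker conclusion, called the property $C_1^0$, holds whenever $\dim(F)\le 1$ and $n>d$. Colliot-Th\'el\`ene and Madore \cite{CTM} found counterexamples among del Pezzo surfaces, including cubic surfaces. Colliot-Th\'el\`ene \cite{CT} then gave one of degree $p$ in $p+1$ variables, for every prime $p\ge 5$. His proof applies Rost's degree formula to the hypersurface and a Severi--Brauer variety of the same dimension $p-1$, which fixes the number of variables. Substituting forms into one another yields more variables, but only in composite degrees.

It is natural to ask how large this failure can be, and whether it disappears if one knows in addition that nonsingular forms in somewhat more variables have zeros. We exhibit a field of dimension $\le 1$ for which the number of variables needed by nonsingular forms is determined in every degree, up to two values. For a prime power $d$ this number is about $2d$, both for rational points and for zero-cycles. The obstruction is a linear functional modulo $p$ on the Grothendieck group of the variety, and the factor $2$ comes from the Lefschetz hyperplane theorem.

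Our fields have infinite transcendence degree. We do not settle the questions left open in \cite{Ch1} and \cite{Ch2} for algebraic extensions of global and local fields.

\section{\bf Statements of the main results}

We begin with the case of a single form. A form is called nonsingular if it defines a smooth projective hypersurface.

\begin{theo}\label{theo2.1}
There is an extension $E$ of $\C$ with $\dim(E)\le 1$ such that the following holds for every integer $d\ge 2$, where $q$ is the largest prime power dividing $d$:

{\rm (a)} If $E'/E$ is algebraic, then every nonsingular $E'$-form of degree $d$ in more than $2q$ variables has a nontrivial zero over $E'$;

{\rm (b)} If $q\ge 4$, then some nonsingular $E$-form of degree $d$ in $2q-2$ variables has no nontrivial zero over any finite extension of $E$ of degree prime to $q$.
\end{theo}

By a complete intersection of type $(n;d_1,\dots,d_r)$ we always mean a \emph{smooth} subscheme $X\subset\PP^{n-1}$ of dimension $N=n-1-r\ge 1$, defined by $r\ge 1$ forms of degrees $d_i\ge 2$. Its index $I(X)$ is the greatest common divisor of the degrees of its closed points. For a prime $p$, let $q_p(d)$ be the largest power of $p$ dividing $d$, and put
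$$\kappa_p=\kappa_p(X)=\sum_{i=1}^r\bigl(q_p(d_i)-1\bigr).$$

\begin{theo}\label{theo2.2}
Let $\Pi$ be a nonempty set of primes. There is an extension $E$ of $\C$ with $\dim(E)\le 1$ and with the following properties:

{\rm (a)} A complete intersection $X$ over an algebraic extension $E'$ of $E$ has an $E'$-point, provided that $\dim X>2\kappa_p(X)$ for all $p\in\Pi$;

{\rm (b)} For each $p\in\Pi$ and each type with $3\le N\le 2\kappa_p-2$, there is a complete intersection $X$ of this type over $E$ with $p\mid I(X)$;

{\rm (c)} If $\Pi=\{p\}$, then $\mathcal G_E$ is a free pro-$p$-group.
\end{theo}

The proof occupies Sections 3 and 4. Theorem \ref{theo2.1} follows on taking for $\Pi$ the set of all primes. Indeed, a hypersurface has $N=n-2$ and $\kappa_p=q_p(d)-1$. Hence $N>2\kappa_p$ means $n>2q_p(d)$, and $N=2\kappa_p-2$ means $n=2q_p(d)-2$.

When $\Pi=\{p\}$ and all $d_i$ are powers of $p$, the result is best expressed through the Fano index $m=n-\sum d_i$. Rational points always exist if $2m>N+2$, whereas zero-cycles of degree $1$ can be missing if $2m\le N$ and $N\ge 3$. The examples of \cite{CT} have $m=1$.

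The fields of Theorem \ref{theo2.2} also carry singular forms without zero-cycles of degree $1$ in a superlinear number of variables (Corollary \ref{coro4.4}). We have not been able to solve the following problem.

\begin{prob}\label{prob2.3}
Find whether there is a constant $\nu$ such that, over every field of characteristic zero and dimension $\le 1$, hypersurfaces of degree $d$ in more than $d^{\nu}$ variables have index $1$.
\end{prob}

Several ingredients come from earlier work. Towers of function fields preserving a $K$-theoretic invariant go back to Merkurjev \cite{Me}. The tower of Severi--Brauer varieties and extensions of degree prime to $p$ is that of \cite{CTM} and \cite{CT}. Quillen's computation of $K_0$ was applied to index reduction by Schofield and Van den Bergh \cite{SV}. Euler characteristics were used to study the index of a variety in \cite{ELW} and \cite{W}, and topological $K$-theory was used to study the index of a Brauer class in \cite{AW}. Our contribution is the functional $\theta$ of Section 3, together with Lemmas \ref{lemm3.2} and \ref{lemm3.3}, which control it on the two sides of the threshold.

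All fields below have characteristic zero. For a smooth variety $X$, we write $K_0(X)$ for the Grothendieck group of coherent sheaves, and $X_{F'}$ for the extension of scalars to $F'$. For a complex variety, cohomology is singular cohomology of the space of complex points, and $\Kt$ is the Grothendieck group of topological complex vector bundles. The hyperplane class is $h$, and $\lambda=1-[\cO(-1)]$, so that $\ch(\lambda)=1-e^{-h}$. Weil restriction is denoted by $R_{L/F}$.

Section 3 introduces $\theta$ and contains the topological arguments. In Section 4 we follow $\theta$ through field extensions, construct $E$, and draw some consequences.

\section{\bf Preliminaries and congruences in the Grothendieck group of a complete intersection}

Fix a prime $p$. Let $i\colon X\to\PP^{n-1}$ be a complete intersection of dimension $N$ over a field $F$, and put $\kappa=\kappa_p(X)$. Recall that $K_0(\PP^{n-1})=\Z[\lambda]/(\lambda^n)$, where $\lambda^{n-1-j}$ is the class of a linear subspace $\PP^j$. The Koszul complex gives
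$$i_*(\lambda^c)=\lambda^c\prod_{k=1}^r\bigl(1-(1-\lambda)^{d_k}\bigr).$$
Modulo $p$, the $k$-th factor vanishes at $\lambda=0$ to order exactly $q_p(d_k)$. The sum of these orders is $\kappa+r$, and $n-1=N+r$. Therefore:

\medskip\noindent
(3.1) (a) $i_*(\lambda^c)\equiv 0\pmod p$ whenever $c\ge 0$ and $c>N-\kappa$;

(b) If $\kappa\le N$, then $i_*(\lambda^{N-\kappa})\equiv\varepsilon\lambda^{n-1}\pmod p$, for an integer $\varepsilon$ which is prime to $p$ and depends only on the type.

\medskip
We use the following standard results on complex varieties.

\medskip\noindent
(3.2) (a) If $F=\C$, then the pair $(\PP^{n-1},X)$ is $N$-connected (Lefschetz; see \cite{Mi}, \S 7). Thus a continuous map from a CW-complex of dimension $\le N$ to $\PP^{n-1}$ is homotopic to a map into $X$. Also, $H^{2c}(X,\Q)=\Q h^c$ for $2c<N$, and the Gysin map $i_*$ is injective on cohomology of degree $>N$.

(b) Let $g\colon M\to M'$ be a continuous map of compact complex manifolds. For each $u\in\Kt(M)$, there is a class $g_!u\in\Kt(M')$ with
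$$\ch(g_!u)\td(M')=g_*\bigl(\ch(u)\td(M)\bigr)$$
(see \cite{AH}). In particular, $\chi(u):=\int_M\ch(u)\td(M)$ is an integer. For a morphism of smooth projective varieties, the algebraic direct image satisfies the same formula, by the Grothendieck--Riemann--Roch theorem.

(c) Suppose that $F=\C$, that $N\ge 4$ is even, and that $X$ is neither a quadric nor an intersection of two quadrics. If the coefficients of the equations of $X$ are algebraically independent over $\Q$, then the algebraic classes in $H^N(X,\Q)$ are the multiples of $h^{N/2}$ (Noether's theorem; see \cite{De}, Th\'eor\`eme~1.3).

\medskip
Let $u\in K_0(X)$, or $u\in\Kt(X)$ in case $F=\C$. Its Hilbert polynomial $H_u(t)=\chi(u\otimes\cO(t))$ has degree at most $N$. As $H_{\lambda^c}$ has degree exactly $N-c$ for $0\le c\le N$, there are unique rational numbers $a_c(u)$ with
$$H_u=\sum_{c=0}^N a_c(u)H_{\lambda^c}.$$
They do not change under extension of scalars. Over $\C$, the Riemann--Roch formula shows the following, for $0\le k\le N$:

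\medskip\noindent
(3.3) If $\ch(u)$ agrees with $\sum_{c\le k}b_c\ch(\lambda)^c$ in degrees $\le 2k$, where $b_c\in\Q$, then $b_c=a_c(u)$ for all $c\le k$.

\medskip\noindent
Indeed, $H_u-\sum_{c\le k}b_cH_{\lambda^c}$ then has degree less than $N-k$.

Assume now that $N\le 2\kappa-2$, and put $m=\max(N+1-\kappa,\,0)$. Then $2m\le N$. Define
$$\theta(u)=\chi(u)-\sum_{0\le c<m}a_c(u)\,\chi(\lambda^c).\leqno(3.4)$$
This is a linear function of the Hilbert polynomial of $u$.

\begin{lemm}\label{lemm3.1}
Let $N\le 2\kappa-2$. Then:

{\rm (a)} $\theta(\lambda^c)\in p\Z$ for all $c\ge 0$, and $\theta([\cO_x])=[F(x):F]$ for each closed point $x$ of $X$;

{\rm (b)} The numbers $a_c(u)$, $c<m$, and $\theta(u)$ are integers for all $u\in K_0(X)$. When $F=\C$, this holds for all $u\in\Kt(X)$.
\end{lemm}

\begin{proof}
If $c<m$, then $\theta(\lambda^c)=0$. If $c\ge m$, then $\theta(\lambda^c)=\chi(\lambda^c)$, which is divisible by $p$, by (3.1)~(a). The Hilbert polynomial of $\cO_x$ is constant, so $a_c([\cO_x])=0$ for $c<N$. This proves (a).

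An algebraic class is defined over a field finitely generated over $\Q$, which embeds in $\C$. It therefore suffices to prove (b) for $u\in\Kt(X)$. As $\chi$ takes integer values, we may assume $m\ge 1$. By (3.2)~(a) and (3.3), $\ch(u)$ agrees with $\sum_{c<m}a_c(u)\ch(\lambda)^c$ in degrees $<2m$. A linear embedding $\PP^{m-1}\to\PP^{n-1}$ is homotopic to a map $g$ into $X$, and then
$$\ch(g^*u)=\sum_{c<m}a_c(u)\ch(\lambda)^c.$$
Since $\Kt(\PP^{m-1})=\Z[\lambda]/(\lambda^m)$, these $a_c(u)$ are integers. Hence so is $\theta(u)$.
\end{proof}

Recall that if $Y$ is a Severi--Brauer variety of dimension $p-1$ without rational points, then every line bundle on $Y$ becomes $\cO(k)$ over a splitting field, with $p\mid k$ (see \cite{GS}, Sect.~5.4). The next lemma transfers this divisibility from $Y$ to $\theta$.

\begin{lemm}\label{lemm3.2}
Let $F$ be finitely generated over $\C$. Suppose that $3\le N\le 2\kappa-2$ and that the coefficients of the equations of $X$ are algebraically independent over $\C$. Let $Y$ be a Severi--Brauer variety of dimension $p-1$ over $F$ with $Y(F)=\emptyset$, and let $F'/F$ be a finite extension splitting $Y$. Assume that $w\in K_0(X\times Y)$ and $u\in K_0(X_{F'})$ satisfy
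$$w_{F'}=u\boxtimes[\cO(-j)],\qquad 0<j<p.$$
Then $p$ divides $\chi(u)$ and all $a_c(u)$ with $c<m$. In particular, $\theta(u)\in p\Z$.
\end{lemm}

\begin{proof}
The direct image of $w$ in $K_0(Y)$ becomes $\chi(u)[\cO(-j)]$ over $F'$. Its determinant becomes $\cO(-j\chi(u))$, so $p\mid\chi(u)$. Assume from now on that $m\ge 1$, and write $a_c=a_c(u)$.

Choose a smooth connected affine complex variety $S$ with function field $F$, and a connected finite \'etale cover $S'\to S$ with function field $F'$. We are free to shrink $S$. We may thus extend $X$ to a smooth family of complete intersections $\mathcal X\subset\PP^{n-1}\times S$, and $Y$ to a Severi--Brauer scheme $\mathcal Y\to S$ which becomes $\PP^{p-1}\times S'$ over $S'$. We may also extend $w$ to $\mathcal Z=\mathcal X\times_S\mathcal Y$, and $u$ to $\mathcal X'=\mathcal X\times_SS'$, preserving the relation between them.

We first show that, after shrinking $S$,
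$$\ch_c(u)\in\Q h^c\subset H^{2c}(\mathcal X',\Q),\qquad 0\le c\le m.\leqno(3.5)$$
Take $s\in S'(\C)$ at which the coefficients of the equations are algebraically independent over $\Q$. The restriction of $\ch_c(u)$ to the fibre $X_s$ is a multiple of $h^c$. This follows from (3.2)~(a) if $2c<N$. If $2c=N$, it follows from (3.2)~(c), because $\kappa\ge 3$ excludes the exceptional types.

The pair $(\PP^{n-1}\times S',\mathcal X')$ is topologically locally trivial over $S'$, with $N$-connected fibres. By the Leray spectral sequence, its rational cohomology vanishes in degrees $\le N$, and embeds into that of $(\PP^{n-1},X_s)$ in degree $N+1$. As $2c\le N$, it follows that $\ch_c(u)$ is the restriction of a class $\sum_{k=0}^c\gamma_kh^{c-k}$ with $\gamma_k\in H^{2k}(S',\Q)$. Its direct image in $\PP^{n-1}\times S'$ is
$$d_1\cdots d_r\sum_{k=0}^c\gamma_kh^{r+c-k}.$$
This class is algebraic, and $r+c\le n-1$. By the projective bundle formula, each $\gamma_k$ is the class of an algebraic cycle of codimension $k$ on $S'$ with rational coefficients. Removing from $S$ the images of the supports of these cycles, for $k>0$, we obtain (3.5).

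Let $\omega$ be the relative canonical bundle of $\mathcal Y/S$, and put $\eta=c_1(\omega^{-1})/p\in H^2(\mathcal Y,\Q)$. Over $S'$, this class becomes $c_1(\cO(1))$. Pull-back to a finite cover is injective on rational cohomology. Hence (3.3) and (3.5) give
$$\ch(w)=e^{-j\eta}\sum_{c=0}^m a_c\ch(\lambda)^c\quad\text{in degrees}\le 2m\text{ of }H^*(\mathcal Z,\Q).\leqno(3.6)$$

Now let $\sigma\colon T\to\mathcal Y$ be any continuous map from a closed connected oriented real surface. The pair $(\PP^{n-1}\times\mathcal Y,\mathcal Z)$ is locally trivial over $\mathcal Y$, so it is $N$-connected. The space $\PP^{m-1}\times T$ has real dimension $2m\le N$. The product of a linear embedding $\PP^{m-1}\to\PP^{n-1}$ with $\sigma$ is therefore homotopic to a map $g\colon\PP^{m-1}\times T\to\mathcal Z$. By (3.6),
$$\ch(g^*w)=(1-j\sigma^*\eta)\sum_{c<m}a_c\ch(\lambda)^c.$$
On the other hand, $g^*w=\sum_{c<m}w_c\lambda^c$ with $w_c\in\Kt(T)$, by the projective bundle theorem. Comparing coefficients, we get $c_1(w_c)=-ja_c\sigma^*\eta$. Thus
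$$ja_c\int_T\sigma^*\eta\in\Z,\qquad c<m.\leqno(3.7)$$

Suppose that one of the integers $a_c$, $c<m$, is prime to $p$. As $p\eta$ is integral, (3.7) shows that $\int_T\sigma^*\eta\in\Z$ for all $(T,\sigma)$. Such maps generate $H_2(\mathcal Y,\Z)$, so $\eta$ is the image of a class $\tilde\eta\in H^2(\mathcal Y,\Z)$. Choose an integer $M\ge 1$ killing the torsion class $c_1(\omega^{-1})-p\tilde\eta$. Then $c_1(\omega^{-M})$ vanishes in $H^2(\mathcal Y,\Z/pM)$. By the comparison theorem and the Kummer sequence in \'etale cohomology, $\omega^{-M}\cong\mathcal L^{pM}$ for an algebraic line bundle $\mathcal L$ on $\mathcal Y$. The restriction of $\mathcal L$ to $Y$ becomes $\cO(1)$ over $F'$. This contradicts $Y(F)=\emptyset$, and the lemma is proved.
\end{proof}

On the other side of the threshold, the class of a point is congruent modulo $p$, up to a unit, to that of a linear section. The class $v$ below is only claimed to be topological. This is why Lemma \ref{lemm3.1}~(b) was proved for $\Kt$.

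\begin{lemm}\label{lemm3.3}
Let $Z$ be a complex complete intersection of dimension $N>2\kappa$, where $\kappa=\kappa_p(Z)$, and let $z\in Z(\C)$. With $\varepsilon$ as in {\rm (3.1) (b)}, there is $v\in\Kt(Z)$ such that
$$\ch(\lambda^{N-\kappa})=\varepsilon\ch(\cO_z)+p\ch(v).$$
\end{lemm}

\begin{proof}
Let $i$ be the embedding of $Z$ in $\PP^{n-1}$, and put $y=\lambda^{N-\kappa}-\varepsilon[\cO_z]$. The class $i_*y$ is divisible by $\lambda^{n-1-\kappa}$ and, by (3.1)~(b), by $p$. Hence $i_*y=p\sum_{j=0}^{\kappa}b_j[\cO_{\PP^j}]$ with $b_j\in\Z$. For $j\le\kappa$, the linear embedding of $\PP^j$ is homotopic to a map $g_j\colon\PP^j\to Z$. Put $v=\sum_jb_j\,g_{j!}(1)$.

By (3.2)~(b), the class $\bigl(\ch(y)-p\ch(v)\bigr)\td(Z)$ is annihilated by $i_*$. Its components have degrees $\ge 2(N-\kappa)>N$, where $i_*$ is injective. So it is zero, and $\ch(y)=p\ch(v)$.
\end{proof}

\section{\bf Proof of Theorem \ref{theo2.2}}

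For every type $(n;d_1,\dots,d_r)$, take a system of forms with indeterminate coefficients, using different indeterminates for different types. Let $K$ be the field generated over $\C$ by all these coefficients. The systems define the \emph{generic} complete intersections over $K$.

In the next three lemmas, $p$ is a prime, $X$ is a generic complete intersection with $3\le N\le 2\kappa_p-2$, and $F$ is an extension of $K$. We say that $(X,p)$ is \emph{obstructed} over $F$ if
$$\theta\bigl(K_0(X_F)\bigr)\subseteq p\Z.$$
By Lemma \ref{lemm3.1}~(a), this implies $p\mid I(X_F)$.

Let $V$ be a smooth projective geometrically integral $F$-variety. The restriction map $K_0(X_F\times V)\to K_0(X_{F(V)})$ is surjective. For $w\in K_0(X_F\times V)$ and a point $z$ of $V$ with values in a field, let $w_z$ be the restriction of $w$ to the fibre over $z$. The Hilbert polynomial of $w_z$ does not depend on $z$. Hence, for any fixed $z$:

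\medskip\noindent
(4.1) $(X,p)$ is obstructed over $F(V)$ if and only if $\theta(w_z)\in p\Z$ for all $w\in K_0(X_F\times V)$.

\begin{lemm}\label{lemm4.1}
{\rm (a)} $(X,p)$ is obstructed over $K$.

{\rm (b)} The class of fields over which $(X,p)$ is obstructed is closed under directed unions and under finite extensions of degree prime to $p$.

{\rm (c)} If $V$ as above has a point over an extension of $F$ over which $(X,p)$ is obstructed, then $(X,p)$ is obstructed over $F(V)$.
\end{lemm}

\begin{proof}
Let $K_1$ be generated over $\C$ by the coefficients belonging to the other types. Over $K_1$, the variety of pairs consisting of a system of forms of the given type and a common projective zero is a vector bundle over $\PP^{n-1}$. Its Grothendieck group is generated by the powers of $\lambda$. This group maps onto $K_0(X)$, since $X$ is the generic fibre of the projection to the space of coefficients. So (a) follows from Lemma \ref{lemm3.1}~(a).

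The group $K_0(X_F)$ commutes with directed unions of fields, and $\theta$ is invariant under extension of scalars. For a finite extension $F'/F$, the direct image $K_0(X_{F'})\to K_0(X_F)$ multiplies Hilbert polynomials, and therefore $\theta$, by $[F':F]$. This proves (b). Assertion (c) follows from (4.1), with $z$ the given point.
\end{proof}

\begin{lemm}\label{lemm4.2}
Let $(X,p)$ be obstructed over $F$, and let $Y$ be a Severi--Brauer variety of dimension $p-1$ over $F$. Then $(X,p)$ is obstructed over $F(Y)$.
\end{lemm}

\begin{proof}
By Lemma \ref{lemm4.1}~(c), we may assume $Y(F)=\emptyset$. Let $F'/F$ be a finite splitting field of $Y$, and let $z\in Y(F')$. Apply Quillen's theorem (\cite{Q}, \S 8, Theorem~4.1) to the Severi--Brauer scheme $X_F\times Y\to X_F$. It shows that $K_0(X_F\times Y)$ is generated by the pull-backs of classes on $X_F$, together with classes $w$ such that $w_{F'}=u\boxtimes[\cO(-j)]$ for some $u\in K_0(X_{F'})$ and $0<j<p$.

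For generators of the first kind, $\theta(w_z)\in p\Z$ by assumption. For those of the second kind, $w_z=u$. The data $X$, $Y$, $F'$, $w$, $u$ and the relation between $w$ and $u$ descend to a subfield of $F$ finitely generated over $\C$, over which $Y$ still has no rational point. Lemma \ref{lemm3.2} gives $\theta(u)\in p\Z$. It remains to apply (4.1).
\end{proof}

If $L$ is a finite \'etale $F$-algebra, a complete intersection over $L$ means one of a fixed type over each factor of $L$. Its Weil restriction to $F$ is smooth, projective and geometrically integral.

\begin{lemm}\label{lemm4.3}
Let $(X,p)$ be obstructed over $F$. Let $Z$ be a complete intersection over a finite \'etale $F$-algebra $L$, with $\dim Z>2\kappa_p(Z)$, and put $V=R_{L/F}(Z)$. Then $(X,p)$ is obstructed over $F(V)$.
\end{lemm}

\begin{proof}
Put $c=\dim Z-\kappa_p(Z)$ and $k=[L:F]$. Over an algebraic closure $\overline F$, the variety $V$ is the product of the conjugates $Z_\tau$, where $\tau$ runs through the $k$ homomorphisms $L\to\overline F$ of $F$-algebras.

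We claim that the exterior product of the classes $\lambda^c$ on the $Z_\tau$ comes from a class $b\in K_0(V)$. This product is symmetric in the $\tau$. It is therefore an integral combination of sums over Galois orbits of line bundles $\cO(t)$, where $t=(t_\tau)\in\Z^k$. Let $F_t$ be the fixed field of the stabilizer of $t$. The function $\tau\mapsto t_\tau$ has a constant value $t_\alpha$ on the homomorphisms belonging to each factor $L_\alpha$ of $L\otimes_FF_t$. So $\cO(t)$ descends to $V_{F_t}$: it is the tensor product of the norms from $V_{L_\alpha}$ of the pull-backs of $\cO_Z(t_\alpha)$. The direct image of this line bundle on $V$ becomes the orbit sum of $\cO(t)$ over $\overline F$. This proves the claim.

Let $w\in K_0(X_F\times V)$, and let $\pi$ be the projection onto $X_F$. Classes on $V$ are pulled back to the product without change of notation. By assumption,
$$\theta\bigl(\pi_*(wb)\bigr)\in p\Z.\leqno(4.2)$$
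All these objects are defined over a field finitely generated over $\Q$. Embed it in $\C$ and extend scalars, which changes no Hilbert polynomial. Choose $z\in V(\C)$. Multiplying the identities of Lemma \ref{lemm3.3} for the factors $Z_\tau$, we obtain
$$\ch(b)=\varepsilon^k\ch(\cO_z)+p\ch(v),\qquad v\in\Kt(V).$$
As $\theta$ depends only on the Chern character, (3.2)~(b) now gives
$$\theta\bigl(\pi_*(wb)\bigr)=\varepsilon^k\theta(w_z)+p\,\theta\bigl(\pi_!(wv)\bigr).$$
The number $\theta(\pi_!(wv))$ is an integer, by Lemma \ref{lemm3.1}~(b), and $p\nmid\varepsilon$. Hence (4.2) implies $\theta(w_z)\in p\Z$, and (4.1) completes the proof.
\end{proof}

We now construct the fields. Suppose that for each extension $F$ of $K$ we are given a class $\mathcal C(F)$ of smooth projective geometrically integral $F$-varieties, and that these classes are stable under extension of scalars. Choose representatives for the isomorphism classes in $\mathcal C(F)$, and let $F^{\sharp}$ be the directed union of the function fields of finite products of distinct representatives. Every member of $\mathcal C(F)$ has an $F^{\sharp}$-point. Induction on the number of factors and Lemma \ref{lemm4.1}~(b) give:

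\medskip\noindent
(4.3) Consider a set of pairs $(X,p)$. Assume that, whenever all of them are obstructed over a field $F$, they remain so over $F(V)$ for every $V\in\mathcal C(F)$. Then they also remain obstructed over $F^{\sharp}$.

\medskip
First fix a prime $p$, and call a field $F\supseteq K$ \emph{$p$-admissible} if $(X,p)$ is obstructed over $F$ for all generic $X$ with $3\le N\le 2\kappa_p-2$. Let $\mathcal C(F)$ consist of the Severi--Brauer varieties of dimension $p-1$ and the varieties $V$ of Lemma \ref{lemm4.3}. Starting with a $p$-admissible field $F_0=F$, define $F_{k+1}$ to be the fixed field of a Sylow pro-$p$-subgroup of the absolute Galois group of $F_k^{\sharp}$. Put $F^{[p]}=\bigcup_kF_k$. We have:

\medskip\noindent
(4.4) (a) $F^{[p]}$ is $p$-admissible, and each member of $\mathcal C(F^{[p]})$ has a rational point;

(b) The absolute Galois group of $F^{[p]}$ is a free pro-$p$-group; in particular, $\dim(F^{[p]})\le 1$.

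\medskip\noindent
Admissibility follows from (4.3) and Lemmas \ref{lemm4.1}~(b), \ref{lemm4.2} and \ref{lemm4.3}. A member of $\mathcal C(F^{[p]})$ comes from $\mathcal C(F_k)$ for some $k$, so it has a point over $F_{k+1}$. Similarly, a finite Galois extension of $F^{[p]}$ comes from one of some $F_k$, $k\ge 1$. Hence the absolute Galois group $\mathcal G$ of $F^{[p]}$ is a pro-$p$-group. Since $\C\subset F^{[p]}$, the Merkurjev--Suslin theorem (see \cite{GS}, Ch.~8) shows that $H^2(\mathcal G,\Z/p)$ is generated by classes of cyclic algebras of degree $p$. These algebras split, because their Severi--Brauer varieties have rational points. Thus $H^2(\mathcal G,\Z/p)=0$, and $\mathcal G$ is free (see \cite{Se}, Ch.~I, \S 4). This proves (4.4).

If $\Pi=\{p\}$, take $E=K^{[p]}$, which is possible by Lemma \ref{lemm4.1}~(a). Assertions (b) and (c) of Theorem \ref{theo2.2} follow from (4.4). A complete intersection $Z$ as in assertion (a) is defined over a finite extension $L$ of $E$ in $E'$. Then $Z(L)=R_{L/E}(Z)(E)$ is nonempty, by (4.4)~(a).

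Suppose now that $\Pi$ has more than one element. This time let $\mathcal C(F)$ consist of the varieties $V=R_{L/F}(Z)$, where $L$ is a finite \'etale $F$-algebra and $Z$ is of one of the following kinds: a complete intersection over $L$ with $\dim Z>2\kappa_p(Z)$ for all $p\in\Pi$, or a Severi--Brauer scheme over $L$ of any dimension. Let $p\in\Pi$, and let $F$ be $p$-admissible. Then $F(V)$ is $p$-admissible too. For $Z$ of the first kind, this is Lemma \ref{lemm4.3}. For $Z$ of the second kind, $V$ has a point over $F^{[p]}$, since the factors of $L\otimes_FF^{[p]}$ have trivial Brauer groups. So Lemma \ref{lemm4.1}~(c) applies.

Put $E_0=K$, $E_{k+1}=E_k^{\sharp}$ and $E=\bigcup_kE_k$. By (4.3) and Lemma \ref{lemm4.1}, the field $E$ is $p$-admissible for every $p\in\Pi$, which gives (b). As before, every member of $\mathcal C(E)$ has an $E$-point. For the first kind of varieties, this gives (a). For the second kind, it shows that all finite extensions of $E$ have trivial Brauer groups, that is, $\dim(E)\le 1$. This completes the proof of Theorem \ref{theo2.2}.

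\medskip
Nonsingularity cannot be dropped from Theorem \ref{theo2.1}~(a), even if $2q$ is replaced by an arbitrary constant multiple of the degree.

\begin{coro}\label{coro4.4}
Let $E$ be as in Theorem \ref{theo2.2}, and let $p\in\Pi$. For each $a\ge 2$, there is an $E$-form of degree $p^a$ in more than $(2p-1)^{a-1}$ variables which has no nontrivial zero over any finite extension of $E$ of degree prime to $p$.
\end{coro}

\begin{proof}
Theorem \ref{theo2.2}~(b) provides a form $f_2$ of degree $p^2$ in $n_2=2p^2-2\ge 6$ variables without such zeros. Suppose that $f_a$ has been found, of degree $p^a$ in $r=n_a\ge 6$ variables. A system of $r$ forms of degree $p$ in $n_{a+1}=(2p-1)r-1$ variables has $N=2(p-1)r-2=2\kappa_p-2\ge 3$. So there is a system $g_1,\dots,g_r$ of this type with no common nontrivial zero over extensions of degree prime to $p$. The form $f_{a+1}=f_a(g_1,\dots,g_r)$ has the same property. Finally, $n_{a+1}-1\ge(2p-1)(n_a-1)$ and $n_2-1\ge 2p-1$.
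\end{proof}

The next consequence concerns fields with a pro-$p$ Galois group, which are the subject of \cite{Ch1}, Remark~4.8.

\begin{coro}\label{coro4.5}
For each prime $p\ge 5$, there is a field $E$ of characteristic zero, with $\mathcal G_E$ a free pro-$p$-group, over which the largest number of variables of a nonsingular form of degree $p$ without a nontrivial zero is $2p-2$, $2p-1$ or $2p$.
\end{coro}

\begin{proof}
Apply Theorem \ref{theo2.2} with $\Pi=\{p\}$ to hypersurfaces of degree $p$.
\end{proof}

\begin{rema}\label{rema4.6}
Our arguments do not decide the cases $N=2\kappa_p-1$ and $N=2\kappa_p$, which include cubic threefolds and fourfolds for $p=3$. In these cases the space $\PP^{m-1}\times T$ of Lemma \ref{lemm3.2} has real dimension greater than $N$, while the class $\lambda^{N-\kappa}$ of Lemma \ref{lemm3.3} does not lie above the middle degree.
\end{rema}

We close by returning to algebraic extensions $E$ of $\Q$ with $\dim(E)\le 1$, such as the maximal abelian extension. Whether they all have the property $C_1^0$ is not decided here. Theorem \ref{theo2.1} limits the possible approaches to this question. Even the existence of nontrivial zeros for all nonsingular forms of degree $d$ in more than $2d$ variables, over every algebraic extension of $E$, would not formally imply $C_1^0$ when combined with $\dim(E)\le 1$.

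\end{document}
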